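# Short proofs of meet-primeness and meet-reducibility in the Leibniz hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansana and Moraschini showed that, among logics with theorems, the Leibniz classes of truth-equational and assertional logics are meet-prime, while those of protoalgebraic and equivalential logics are meet-reducible. They also showed that the last two classes are defined by Leibniz conditions made of meet-prime logics. We give short proofs of all three results. The first uses a connective that expresses filter generation. The second splits the property of being a reduced matrix into two halves. The third comes down to the fact that the only idempotent terms of a formula algebra are the variables.

## 1. Introduction

Propositional logics can be compared by asking whether one is interpretable in another [5]. The resulting poset $\mathsf{Log}$ has infima of all sets, and its upsets closed under these infima correspond to the *Leibniz classes* of Jansana and Moraschini [6]. Under inclusion these classes form a lattice, the *Leibniz hierarchy*, which plays for logics the role that Maltsev conditions play for varieties [4, 8].

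As in the case of varieties, one may ask which familiar classes break into meets of larger ones. The main result of [6] consists of the following three statements.

- **(A)** The classes of truth-equational and of assertional logics are meet-prime among logics with theorems [6, Thms. 5.10, 5.11].
- **(B)** The classes of protoalgebraic and of equivalential logics are meet-reducible among logics with theorems, with explicit decompositions [6, Thms. 6.3, 6.7].
- **(C)** The basic protoalgebraic and equivalential logics of every infinite rank are meet-prime in $\mathsf{Log}$. Hence the two classes in (B) are defined by Leibniz conditions made of meet-prime logics [6, Thms. 7.2, 7.4].

We reprove these as Theorems 4.2, 5.1 and 6.1, without assuming any result of [6]. Besides elementary facts on matrices, we import only the description of interpretability and infima (Theorem 2.2) and some classical characterizations (Theorem 3.1). The original proofs use these too.

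For (A) we keep the plan of [6], which is to pass to large powers and then add all operations. In [6] the last step is delegated to [5, Prop. 3.9], which depends on a description of the models of equivalential logics and on a transfinite Löwenheim–Skolem argument. We replace all of this by a direct verification with a single connective.

For (B), the two proofs in [6] already examine whether a congruence can identify a designated element with another element. The use of Boolean algebras and of injective theorems is also taken from there. We turn that question into the definition of two properties of matrices, so that one lemma on products yields both decompositions. The proof-theoretic construction behind [6, Prop. 6.5] gives way to an explicit matrix.

For (C), the proof in [6] glues all $\nu$-generated Suszko-reduced models into one large matrix, shows by counting that it is indecomposable, and lets $\nu$ grow. We only look at the binary decomposition term of a non-indexed product, a standard tool for varieties [4, 8]. We evaluate it in the formula algebra, using a filter suggested by Font's description of the theorems of the simplest protoalgebraic logic [2].

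## 2. Leibniz conditions

Our conventions are those of [5]. Languages have no nullary symbols. A *logic* $\vdash$ is a substitution-invariant consequence relation on the formulas in some infinite set of variables. A matrix $\langle\mathbf A,F\rangle$ is a *model* of $\vdash$ if $F$ is a deductive filter of $\vdash$. We write $\mathrm{Fg}(F,a)$ for the filter generated by $F\cup\{a\}$.

A congruence is *compatible* with $F$ if $F$ is a union of its blocks. The largest such congruence is $\Omega^{\mathbf A}F$, and the matrix is *reduced* if this is the identity. The *Suszko congruence* of $F$ is the intersection of the $\Omega^{\mathbf A}G$ over all filters $G\supseteq F$. It contains $\langle a,b\rangle$ if and only if

$$\mathrm{Fg}(F,p(a))=\mathrm{Fg}(F,p(b))\quad\text{for every unary polynomial } p \text{ of }\mathbf A. \tag{1}$$

The models whose Suszko congruence is the identity are called *Suszko-reduced*, and they form the class $\mathsf{Mod}^{\equiv}(\vdash)$. This class contains the reduced models, is closed under direct products, and induces $\vdash$. For these facts see [5, Sec. 2].

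The next lemma is the usual argument with Suszko's rules.

**Lemma 2.1.** *Let $\vdash$ be induced by a class $\mathsf M$ of matrices, and let $\Sigma\cup\{\varepsilon,\delta\}$ be a set of formulas in finitely many variables. Suppose that, in every member of $\mathsf M$, each valuation designating all of $\Sigma$ satisfies $\varepsilon\approx\delta$. Then the same holds in every member of $\mathsf{Mod}^{\equiv}(\vdash)$.*

*Proof.* For every formula $\psi(u,\vec w)$ with $\vec w$ fresh, we have $\Sigma,\psi(\varepsilon,\vec w)\vdash\psi(\delta,\vec w)$, and likewise with $\varepsilon$ and $\delta$ exchanged. So if a valuation $h$ into a model designates $\Sigma$, then $h(\varepsilon)$ and $h(\delta)$ satisfy (1). ∎

Taking $\Sigma=\emptyset$ shows that equations pass from $\mathsf M$ to $\mathsf{Mod}^{\equiv}(\vdash)$. Taking $\Sigma=\{x,y\}$ shows the same for the property $|F|\le 1$.

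A *translation* $\tau$ assigns to each $n$-ary connective of one language a formula of another language in the variables $x_1,\dots,x_n$. It turns an algebra $\mathbf A$ for the second language into an algebra $\mathbf A^\tau$ for the first, and every congruence of $\mathbf A$ is a congruence of $\mathbf A^\tau$. We call $\tau$ an *interpretation* of $\vdash$ into $\vdash'$ if

$$\langle\mathbf A,F\rangle\in\mathsf{Mod}^{\equiv}(\vdash')\implies\langle\mathbf A^\tau,F\rangle\in\mathsf{Mod}^{\equiv}(\vdash).$$

When an interpretation exists we write ${\vdash}\le{\vdash'}$. If the inclusion of languages is an interpretation, then $\vdash'$ is a *compatible expansion* of $\vdash$. Two logics are *term-equivalent* if there are interpretations in both directions that induce mutually inverse maps on Suszko-reduced models.

The *non-indexed product* of matrices $\langle\mathbf A_i,F_i\rangle$, $i\in I$, has universe $\prod A_i$ and designated set $\prod F_i$. Its $n$-ary connectives are the sequences $\langle\varphi_i(x_1,\dots,x_n):i\in I\rangle$ of formulas of the respective languages, acting coordinatewise. A submatrix that projects onto every $A_i$ is a *non-indexed subdirect product*. The logic $\bigotimes_{i\in I}{\vdash_i}$ is induced, in $\prod_i|Fm(\vdash_i)|$ variables, by the non-indexed products of Suszko-reduced models of the $\vdash_i$.

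Given a formula $\varphi(x_1,\dots,x_n)$ of $\vdash_j$, we write $\varphi^{[j]}$ for the $n$-ary connective whose $j$-th component is $\varphi$ and whose other components are $x_1$.

**Theorem 2.2** ([5, Props. 3.8, 4.5, Thm. 4.6]).

1. *${\vdash}\le{\vdash'}$ if and only if $\vdash'$ is term-equivalent to a compatible expansion of $\vdash$.*
2. *$\bigotimes_{i\in I}{\vdash_i}$ is an infimum of $\{{\vdash_i}:i\in I\}$ with respect to $\le$.*
3. *Every $\langle\mathbf A,F\rangle\in\mathsf{Mod}^{\equiv}(\bigotimes_{i\in I}{\vdash_i})$ with $F\ne\emptyset$ is isomorphic to a non-indexed subdirect product of matrices $\langle\mathbf A_i,F_i\rangle\in\mathsf{Mod}^{\equiv}(\vdash_i)$.*

The empty product is an inconsistent logic. It belongs to all the classes considered below and will not be mentioned again.

**Definition 2.3.** A *Leibniz condition* is a sequence $\Phi$ of logics $\Phi_\alpha$, indexed by all ordinals, such that $\Phi_\beta\le\Phi_\alpha$ whenever $\alpha\le\beta$. We let $\mathrm{Log}(\Phi)$ be the class of logics lying above some $\Phi_\alpha$. Classes of this form are *Leibniz classes*. A single logic is regarded as a constant sequence.

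For completeness we include [6, Thm. 2.2], with a condensed version of its original proof.

**Theorem 2.4.** *For a class $\mathbb K$ of logics the following are equivalent:*

1. *$\mathbb K$ is a Leibniz class;*
2. *$\mathbb K$ is closed under term-equivalence, compatible expansions and non-indexed products of sets;*
3. *$\mathbb K$ is upward closed under $\le$ and closed under infima of sets.*

*Proof.* Conditions 2 and 3 are equivalent by Theorem 2.2. The class $\mathrm{Log}(\Phi)$ is upward closed. Any set of its members lies above a single $\Phi_\alpha$, and hence so does its infimum. Conversely, assume condition 3 and put $\Phi_\alpha=\bigotimes(\mathbb K\cap V_\alpha)$, where $V_\alpha$ is the $\alpha$-th level of the cumulative hierarchy. This is a decreasing sequence in $\mathbb K$, and every member of $\mathbb K$ lies above one of its terms. Thus $\mathbb K=\mathrm{Log}(\Phi)$. ∎

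In the Leibniz hierarchy, meets are intersections, and $\mathbb K_1\vee\mathbb K_2$ is the least Leibniz class containing $\mathbb K_1$ and $\mathbb K_2$.

## 3. Examples of Leibniz classes

A logic $\vdash$ is called:

- *protoalgebraic* if some non-empty set of formulas $\Delta(x,y)$ satisfies
$$\emptyset\vdash\Delta(x,x)\qquad\text{and}\qquad x,\Delta(x,y)\vdash y; \tag{2}$$
- *equivalential* if there is a non-empty set $\Delta(x,y)$ of *congruence formulas*, meaning that in every model, $\langle a,b\rangle\in\Omega^{\mathbf A}F$ if and only if $\Delta^{\mathbf A}(a,b)\subseteq F$;
- *truth-equational* if one set of equations $E(x)$ defines $F$ in every $\langle\mathbf A,F\rangle\in\mathsf{Mod}^{\equiv}(\vdash)$;
- *assertional* if $F$ is a singleton in every $\langle\mathbf A,F\rangle\in\mathsf{Mod}^{\equiv}(\vdash)$.

These classes are denoted by $\mathsf{Proto}$, $\mathsf{Equiv}$, $\mathsf{Truth}$ and $\mathsf{Asrt}$. We write $\mathsf{Thrms}$ for the class of logics with theorems. Finally, $\mathsf{Injctv}$ is the class of logics with a theorem $t(x)$ whose term function is injective in every Suszko-reduced model.

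**Theorem 3.1** ([3, Thms. 6.7, 6.17, 6.57, 6.60, 6.73] and [7, Prop. 17, Thm. 28]).

1. *A logic is protoalgebraic if and only if it has theorems and all its Suszko-reduced models are reduced.*
2. *A logic is equivalential if and only if some non-empty $\Delta$ satisfies (2) together with $\bigcup_i\Delta(x_i,y_i)\vdash\Delta(*(\vec x),*(\vec y))$ for every connective $*$. Equivalently, it is protoalgebraic and its class of Suszko-reduced models is closed under submatrices.*
3. *A logic $\vdash$ is truth-equational if and only if $\langle\mathbf A,F\rangle,\langle\mathbf A,G\rangle\in\mathsf{Mod}^{\equiv}(\vdash)$ implies $F=G$.*

Since reduced models are Suszko-reduced, parts 1 and 2 give

$${\vdash}\in\mathsf{Equiv}\iff{\vdash}\in\mathsf{Thrms}\text{ and all submatrices of members of }\mathsf{Mod}^{\equiv}(\vdash)\text{ are reduced.} \tag{3}$$

**Proposition 3.2.** *$\mathsf{Thrms}$, $\mathsf{Asrt}$, $\mathsf{Truth}$ and $\mathsf{Injctv}$ are Leibniz classes of logics with theorems.*

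*Proof.* If a logic has no theorems, the one-element algebra with the empty filter is a Suszko-reduced model. So the logic is neither assertional nor truth-equational.

All four classes are upward closed, because an interpretation keeps designated sets unchanged and translates the witnessing theorems and equations.

For products we use Theorem 2.2(3). If each $t_i(x)$ is a theorem of $\vdash_i$, then $\langle t_i:i\in I\rangle$ is a theorem of the product, and it is injective if all the $t_i$ are. If each $F_i$ is a singleton, so is every non-empty subset of $\prod F_i$. If $E_j$ defines the designated sets for $\vdash_j$, then the equations $\varepsilon^{[j]}\approx\delta^{[j]}$, with $j\in I$ and $\varepsilon\approx\delta\in E_j$, define them for the product. ∎

**Definition 3.3** ([6]). Let $\kappa$ be an infinite cardinal, and put $\Delta_\kappa(x,y)=\{x\multimap_\alpha y:\alpha<\kappa\}$. The following two logics have countably many variables.

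The *basic protoalgebraic logic* $\vdash^\kappa_{\mathsf P}$ has binary connectives $\multimap_\alpha$ and $n$-ary connectives $*_{n\alpha}$, for $\alpha<\kappa$ and $0<n<\omega$. It is axiomatized by the rules (2) for $\Delta_\kappa$.

The *basic equivalential logic* $\vdash^\kappa_{\mathsf E}$ has only the connectives $\multimap_\alpha$. It is axiomatized by the same rules together with, for each $\alpha<\kappa$,
$$\Delta_\kappa(x_1,y_1),\ \Delta_\kappa(x_2,y_2)\rhd\Delta_\kappa(x_1\multimap_\alpha x_2,\ y_1\multimap_\alpha y_2).$$

**Lemma 3.4.** *Let $\langle\mathbf A,F\rangle$ be a matrix in the language of one of these logics, such that $\Delta_\kappa^{\mathbf A}(a,b)\subseteq F$ holds exactly when $a=b$. Then it is a reduced model of that logic.*

*Proof.* Under the hypothesis, the rules merely say that equality is reflexive and that equals may be substituted. If $a\neq b$, then some polynomial $a\multimap_\alpha x$ sends $a$ into $F$ and $b$ outside $F$. ∎

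**Theorem 3.5.** *The sequences $(\vdash_{\mathsf P}^{\omega+|\alpha|})_\alpha$ and $(\vdash_{\mathsf E}^{\omega+|\alpha|})_\alpha$ are Leibniz conditions. They define $\mathsf{Proto}$ and $\mathsf{Equiv}$, respectively.*

*Proof.* If $\langle\mathbf A^\tau,F\rangle$ is reduced, so is $\langle\mathbf A,F\rangle$. Hence both classes are upward closed, by Theorem 3.1(1) and (3). Each contains its basic logics, by definition for $\mathsf{Proto}$ and by Theorem 3.1(2) for $\mathsf{Equiv}$.

It therefore suffices to interpret the basic logic of rank $\kappa$ into every member $\vdash$ of the class that has at most $\kappa$ connectives. Applied to the basic logics themselves, this also shows that the sequences decrease. Let $\langle\mathbf A,F\rangle\in\mathsf{Mod}^{\equiv}(\vdash)$. In both cases this matrix is reduced.

If $\vdash$ is protoalgebraic, let $\tau$ map the $\multimap_\alpha$ onto a set $\Delta$ satisfying (2), and the $*_{n\alpha}$ onto the formulas in $x_1,\dots,x_n$. Then $\langle\mathbf A^\tau,F\rangle$ is a model of $\vdash^\kappa_{\mathsf P}$. It is reduced because $\mathbf A^\tau$ and $\mathbf A$ have the same congruences.

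If $\vdash$ is equivalential, let $\tau$ map the $\multimap_\alpha$ onto a set of congruence formulas. Then Lemma 3.4 applies to $\langle\mathbf A^\tau,F\rangle$. ∎

## 4. Meet-prime Leibniz classes

A Leibniz class $\mathbb K$ is *meet-prime among logics with theorems* if, for all Leibniz classes $\mathbb K_1,\mathbb K_2\subseteq\mathsf{Thrms}$, the inclusion $\mathbb K_1\cap\mathbb K_2\subseteq\mathbb K$ implies $\mathbb K_1\subseteq\mathbb K$ or $\mathbb K_2\subseteq\mathbb K$. Establishing this property calls for common upper bounds of pairs of logics, which we obtain as follows.

Fix sets $\emptyset\ne G\subseteq F\subsetneq B$ and an infinite cardinal $\lambda$. Let $\mathbf B$ be the algebra of all operations of positive finite arity on $B$. Let $\vdash_B$ be the logic in $\lambda$ variables induced by $\langle\mathbf B,F\rangle$ and $\langle\mathbf B,G\rangle$. Given two distinct elements, some unary operation sends one into $G$ and the other outside $F$. So both matrices are reduced, and they belong to $\mathsf{Mod}^{\equiv}(\vdash_B)$.

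**Proposition 4.1.** *Let $\vdash$ be a logic with fewer than $\lambda$ variables. If $\langle\mathbf D,F\rangle,\langle\mathbf D,G\rangle\in\mathsf{Mod}^{\equiv}(\vdash)$ for some algebra $\mathbf D$ with universe $B$, then ${\vdash}\le{\vdash_B}$.*

*Proof.* Let $\tau$ send each connective of $\vdash$ to its operation in $\mathbf D$, so that $\mathbf B^\tau=\mathbf D$. Throughout, $\mathrm{Fg}$ refers to the logic $\vdash$. Choose $1\in G$ and $0\in B\setminus F$, and consider the operation

$$a\to b=\begin{cases}1&\text{if } b\in\mathrm{Fg}^{\mathbf D}(F,a),\\ 0&\text{otherwise.}\end{cases}$$

In either generating matrix, $a\to b$ is designated exactly when $b\in\mathrm{Fg}^{\mathbf D}(F,a)$. Let $z$ be a variable of $\vdash_B$ that is not a variable of $\vdash$. Whenever $\Gamma\vdash\varphi$, the following rules hold in both matrices, and hence in $\vdash_B$:

$$\tau[\Gamma]\rhd\tau\varphi,\qquad \emptyset\rhd x\to x,\qquad y\rhd x\to y,\qquad \{z\to\tau\gamma:\gamma\in\Gamma\}\rhd z\to\tau\varphi.$$

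Now let $\langle\mathbf C,H\rangle\in\mathsf{Mod}^{\equiv}(\vdash_B)$. By the first rule, $\langle\mathbf C^\tau,H\rangle$ is a model of $\vdash$. By the other three, for each $c\in C$ the set $\{d:c\to d\in H\}$ is a $\vdash$-filter on $\mathbf C^\tau$ containing $H\cup\{c\}$. Therefore

$$d\in\mathrm{Fg}^{\mathbf C^\tau}(H,c)\implies c\to d\in H. \tag{4}$$

For $b\in B$, let $\bar b$ be the unary connective of $\mathbf B$ with constant value $b$. Let $\Sigma(x,y,z)$ consist of the formulas $P(x)\to P(y)$ and $P(y)\to P(x)$ for all

$$P(x)=(\tau\psi)(x,\bar b_1(z),\dots,\bar b_n(z)),$$

where $\psi$ is a formula of $\vdash$ and $b_1,\dots,b_n\in B$.

In $\mathbf B$, these $P$ define all unary polynomials of $\mathbf D$. Since $\langle\mathbf D,F\rangle$ is Suszko-reduced, (1) shows that in both generating matrices every valuation designating $\Sigma$ satisfies $x\approx y$. By Lemma 2.1, the same is true in $\langle\mathbf C,H\rangle$.

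Suppose that $\langle c,d\rangle$ lies in the Suszko congruence of $\langle\mathbf C^\tau,H\rangle$. With $z$ evaluated at $c$, each $P$ defines a unary polynomial of $\mathbf C^\tau$. So (1) and (4) give $\Sigma^{\mathbf C}(c,d,c)\subseteq H$, whence $c=d$. Thus $\langle\mathbf C^\tau,H\rangle\in\mathsf{Mod}^{\equiv}(\vdash)$, and $\tau$ is an interpretation. ∎

**Theorem 4.2.** *$\mathsf{Asrt}$ and $\mathsf{Truth}$ are meet-prime among logics with theorems.*

*Proof.* Let $\mathbb K$ be one of the two classes, and let ${\vdash_1},{\vdash_2}\in\mathsf{Thrms}\setminus\mathbb K$. As Leibniz classes are upward closed, it suffices to find a common upper bound of $\vdash_1$ and $\vdash_2$ outside $\mathbb K$.

For $i=1,2$ we choose $\langle\mathbf A_i,F_i\rangle,\langle\mathbf A_i,G_i\rangle\in\mathsf{Mod}^{\equiv}(\vdash_i)$ with $\emptyset\ne G_i\subseteq F_i$ and $|F_i|\ge2$. Note that all filters are non-empty, since $\vdash_i$ has theorems.

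- If $\mathbb K=\mathsf{Asrt}$, take a Suszko-reduced model whose filter $F_i$ is not a singleton, and put $G_i=F_i$.
- If $\mathbb K=\mathsf{Truth}$, Theorem 3.1(3) gives two Suszko-reduced models on one algebra, with filters $F_i\not\subseteq U_i$. Put $G_i=F_i\cap U_i\subsetneq F_i$. Shrinking a filter can only shrink its Suszko congruence, so $\langle\mathbf A_i,G_i\rangle$ is Suszko-reduced.

In both cases $F_i\neq A_i$, since otherwise the Suszko congruence of $F_i$ would be total.

Take an infinite cardinal $\kappa\ge|A_1|,|A_2|$, and put

$$\mathbf D_i=\mathbf A_i^\kappa\times\mathbf A_i,\qquad F_i'=F_i^\kappa\times F_i,\qquad G_i'=F_i^\kappa\times G_i.$$

The matrices $\langle\mathbf D_i,F_i'\rangle$ and $\langle\mathbf D_i,G_i'\rangle$ are direct products of Suszko-reduced models, so they are Suszko-reduced.

Partition $D_i$ into $G_i'$, $F_i'\setminus G_i'$ and $D_i\setminus F_i'$. The middle part is empty if $\mathbb K=\mathsf{Asrt}$. With that exception, each part contains a set $F_i^\kappa\times\{a\}$, and so has cardinality $2^\kappa=|D_i|$. After transporting $\mathbf D_2$ along a bijection, we may therefore assume that

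$$D_1=D_2=:B,\qquad F_1'=F_2'=:F,\qquad G_1'=G_2'=:G.$$

For $\lambda$ large enough, Proposition 4.1 gives ${\vdash_1},{\vdash_2}\le{\vdash_B}$. The logic $\vdash_B$ is not assertional, because $|F|>1$. If $\mathbb K=\mathsf{Truth}$, it is not truth-equational either, because $F\ne G$. ∎

## 5. Meet-reducible Leibniz classes

A Leibniz class is *meet-reducible among logics with theorems* if it is the intersection of two strictly larger Leibniz classes contained in $\mathsf{Thrms}$. Let $\vdash^*_{\mathsf{BA}}$ be the logic in countably many variables induced by all matrices $\langle\mathbf A,F\rangle$ such that $\mathbf A$ is a Boolean algebra and $1\in F$.

**Theorem 5.1.** *$\mathsf{Proto}$ and $\mathsf{Equiv}$ are meet-reducible among logics with theorems. Moreover,*

$$\begin{aligned}\mathsf{Proto}&=(\mathsf{Proto}\vee\mathsf{Asrt})\cap(\mathsf{Proto}\vee\mathrm{Log}(\vdash^*_{\mathsf{BA}})),\\ \mathsf{Equiv}&=(\mathsf{Equiv}\vee(\mathsf{Proto}\cap\mathsf{Asrt}))\cap(\mathsf{Equiv}\vee(\mathsf{Proto}\cap\mathsf{Injctv})),\end{aligned}$$

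*and in each line both joins are strictly larger than the left-hand side.*

The proof is based on the following pair of notions.

**Definition 5.2.** A congruence $\theta$ is *trivial on $F$* if $a/\theta=\{a\}$ for every $a\in F$. A matrix $\langle\mathbf A,F\rangle$ is *sharp* if every congruence compatible with $F$ is trivial on $F$. It is *regular* if the identity is the only congruence trivial on $F$.

A congruence trivial on $F$ is compatible with $F$. Hence **a matrix is reduced if and only if it is sharp and regular**.

Let $\mathsf{Sharp}$ (resp. $\mathsf{Reg}$) be the class of logics with theorems whose Suszko-reduced models are all sharp (resp. regular). Define the subclasses $\mathsf{Sharp}_S$ and $\mathsf{Reg}_S$ by imposing the same requirement on all submatrices of Suszko-reduced models. Theorem 3.1(1) and (3) now read

$$\mathsf{Proto}=\mathsf{Sharp}\cap\mathsf{Reg},\qquad \mathsf{Equiv}=\mathsf{Sharp}_S\cap\mathsf{Reg}_S. \tag{5}$$

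**Lemma 5.3.** *$\mathsf{Sharp}$, $\mathsf{Reg}$, $\mathsf{Sharp}_S$ and $\mathsf{Reg}_S$ are Leibniz classes.*

*Proof.* They are upward closed, because every congruence of $\mathbf A$ is a congruence of $\mathbf A^\tau$.

For products, observe that a submatrix of a non-indexed product is a non-indexed subdirect product of its projections, and these are submatrices of the factors. By Theorem 2.2(3), it thus suffices to prove the following: a non-indexed subdirect product $\langle\mathbf A,F\rangle$ of sharp (resp. regular) matrices $\langle\mathbf A_j,F_j\rangle$, with $F\neq\emptyset$, is sharp (resp. regular).

Fix $e\in F$. For $u\in A_j$, let $\iota_j(u)$ be the tuple obtained from $e$ by putting $u$ in place $j$. The binary connective $d_j=x_2^{[j]}$ satisfies $d_j(e,a)=\iota_j(a(j))$ for all $a\in A$. So $\iota_j$ maps $A_j$ into $A$. This map is injective, $\iota_j^{-1}[F]=F_j$, and for every connective $*$ of $\mathbf A_j$,

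$$\iota_j(*(u_1,\dots,u_n))=*^{[j]}(\iota_j(u_1),\dots,\iota_j(u_n)).$$

Consequently, the inverse image $\theta_j$ under $\iota_j$ of a congruence $\theta$ of $\mathbf A$ is a congruence of $\mathbf A_j$. It is compatible with (resp. trivial on) $F_j$ whenever $\theta$ is compatible with (resp. trivial on) $F$. Applying the polynomial $d_j(e,x)$, we also get

$$\langle a,b\rangle\in\theta\implies\langle a(j),b(j)\rangle\in\theta_j\ \text{ for every } j. \tag{6}$$

If the factors are sharp and $\theta$ is compatible with $F$, then each $\theta_j$ is trivial on $F_j$. By (6), $\theta$ is trivial on $F$. If the factors are regular and $\theta$ is trivial on $F$, then each $\theta_j$ is the identity. By (6), so is $\theta$. ∎

It remains to locate some logics in these classes.

**Fact 1.** *$\mathsf{Asrt}\subseteq\mathsf{Sharp}_S$, and some assertional logic is not protoalgebraic.*

*Proof.* A congruence compatible with a singleton is trivial on it, which gives the inclusion.

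Consider the logic induced by the matrix with universe $\{0,1\}$, designated set $\{1\}$, and one unary operation with constant value $1$. It has theorems, so it is assertional by Lemma 2.1. If $\delta(x,x)$ is a theorem, then $\delta(x,y)$ is not a variable, and so it has constant value $1$. Hence any $\Delta$ satisfying the first rule of (2) violates the second at $x=1$, $y=0$. ∎

**Fact 2.** *$\mathsf{Injctv}\subseteq\mathsf{Reg}_S$ and ${\vdash^*_{\mathsf{BA}}}\in\mathsf{Reg}_S\setminus\mathsf{Proto}$.*

*Proof.* Let $\langle\mathbf A,F\rangle$ be a submatrix of a Suszko-reduced model of the logic in question. Let $\theta$ be trivial on $F$, and let $\langle a,b\rangle\in\theta$.

If $t$ is an injective theorem, then $t(a)\in F$ and $\langle t(a),t(b)\rangle\in\theta$. So $t(a)=t(b)$, and $a=b$.

For $\vdash^*_{\mathsf{BA}}$, the algebra $\mathbf A$ is Boolean by Lemma 2.1, and $1\in F$ because $x\vee\neg x$ is a theorem. From $\langle 1,a\leftrightarrow b\rangle\in\theta$ we get $a\leftrightarrow b=1$, that is, $a=b$.

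Finally, suppose that $\Delta$ satisfies (2) in $\vdash^*_{\mathsf{BA}}$. Then $\delta(0,0)=1$ in the two-element Boolean algebra $\mathbf 2$, for every $\delta\in\Delta$. Consider the model on $\mathbf 2\times\mathbf 2$ in which every element except $\langle0,0\rangle$ is designated. It violates the second rule of (2) at $x=\langle1,0\rangle$, $y=\langle0,0\rangle$, a contradiction. ∎

The next fact is needed only for the strictness of the two joins in the formula for $\mathsf{Equiv}$. Its assertional half was first obtained in [1].

**Fact 3.** *Neither $\mathsf{Proto}\cap\mathsf{Asrt}$ nor $\mathsf{Proto}\cap\mathsf{Injctv}$ is contained in $\mathsf{Equiv}$.*

*Proof.* Let $F$ be either $\{1\}$ or $\omega\setminus\{0\}$. Choose an injection $t\colon\omega\to\omega\setminus\{0\}$ that fixes $1,2,3$, and a map $s\colon\omega\to\omega$ with $s(t(n))=n$ for all $n$. Define

$$a\Rightarrow b=\begin{cases}b&\text{if } a\in F,\\ 0&\text{if } a=0\text{ and }b=3,\\ 1&\text{otherwise.}\end{cases}$$

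Let $\mathbf A=\langle\omega;\Rightarrow,t,s\rangle$, and let $\vdash$ be induced by $\langle\mathbf A,F\rangle$. The set $\{x\Rightarrow y\}$ satisfies (2), so $\vdash$ is protoalgebraic. By Lemma 2.1, $\vdash$ is assertional when $F=\{1\}$. When $F=\omega\setminus\{0\}$, the formula $t(x)$ is a theorem, and it is injective by Lemma 2.1 applied to $s(t(x))\approx x$.

The set $\{1,2,3\}$ is the universe of a submatrix. On it, the partition $\{1\},\{2,3\}$ is a congruence compatible with the designated set. A set $\Delta$ of congruence formulas would therefore satisfy $\Delta^{\mathbf A}(2,3)\subseteq F$, which gives $\langle2,3\rangle\in\Omega^{\mathbf A}F$. This is impossible, because $(0\Rightarrow2)=1\in F$ and $(0\Rightarrow3)=0\notin F$. ∎

*Proof of Theorem 5.1.* By Facts 1 and 2, each of the four classes in Lemma 5.3 contains a logic that is not protoalgebraic. So (5) shows that $\mathsf{Proto}$ and $\mathsf{Equiv}$ are meet-reducible among logics with theorems.

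By the same facts and (5), the two joins in the formula for $\mathsf{Proto}$ are contained in $\mathsf{Sharp}$ and $\mathsf{Reg}$, respectively. Those in the formula for $\mathsf{Equiv}$ are contained in $\mathsf{Sharp}_S$ and $\mathsf{Reg}_S$. Each join contains the corresponding left-hand side, so both formulas follow from (5). Strictness follows from Facts 1–3. ∎

## 6. Meet-prime logics

A logic $\vdash$ is *meet-prime* if ${\vdash_1}\otimes{\vdash_2}\le{\vdash}$ implies ${\vdash_1}\le{\vdash}$ or ${\vdash_2}\le{\vdash}$. By Theorem 2.2(2), this says that its class is meet-prime in $\mathsf{Log}$.

**Theorem 6.1.** *For every infinite cardinal $\kappa$, the logics $\vdash^\kappa_{\mathsf P}$ and $\vdash^\kappa_{\mathsf E}$ are meet-prime. Consequently, $\mathsf{Proto}$ and $\mathsf{Equiv}$ are defined by Leibniz conditions all of whose terms are meet-prime logics.*

We deduce this from a general test.

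**Lemma 6.2.** *Let $\vdash$ be a logic with theorems. Suppose that the only formulas $\delta(x_1,x_2)$ for which $\delta(x,x)\approx x$ holds throughout $\mathsf{Mod}^{\equiv}(\vdash)$ are $x_1$ and $x_2$. Then $\vdash$ is meet-prime.*

*Proof.* Let $\tau$ interpret ${\vdash_1}\otimes{\vdash_2}$ into $\vdash$, and let $\delta$ be the image under $\tau$ of the binary connective $\langle x_1,x_2\rangle$.

Given $\langle\mathbf A,F\rangle\in\mathsf{Mod}^{\equiv}(\vdash)$, use Theorem 2.2(3) to identify $\langle\mathbf A^\tau,F\rangle$ with a non-indexed subdirect product of matrices $\langle\mathbf A_i,F_i\rangle\in\mathsf{Mod}^{\equiv}(\vdash_i)$, $i=1,2$. Then

$$\delta^{\mathbf A}(a,b)=\langle a(1),b(2)\rangle\quad\text{for all } a,b\in A.$$

In particular $\delta(x,x)\approx x$ holds in every Suszko-reduced model, so $\delta$ is a variable. By symmetry we may assume that $\delta=x_1$.

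The display now says that, in each such model, all elements have the same second coordinate. That coordinate lies in $F_2$, since $F\neq\emptyset$. Put $\rho(*)=\tau(*^{[1]})$ for every connective $*$ of $\vdash_1$. The first projection is then an isomorphism from $\langle\mathbf A^\rho,F\rangle$ onto $\langle\mathbf A_1,F_1\rangle$. Hence $\rho$ interprets $\vdash_1$ into $\vdash$. ∎

*Proof of Theorem 6.1.* Let $\mathbf{Fm}$ be the formula algebra of either logic, and put

$$T=\{\varphi\multimap_\alpha\varphi:\varphi\in Fm,\ \alpha<\kappa\}.$$

We have $\Delta_\kappa(\varphi,\psi)\subseteq T$ if and only if $\varphi=\psi$. So $\langle\mathbf{Fm},T\rangle$ is a reduced model by Lemma 3.4. If $\delta(x,x)\approx x$ holds in $\mathbf{Fm}$, then $\delta(x,x)$ is literally the formula $x$, and therefore $\delta$ is a variable. Lemma 6.2 now shows that both logics are meet-prime. The second assertion follows from Theorem 3.5. ∎

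**Remark 6.3.** Lemma 6.2 also shows that the basic assertional logic, axiomatized by $\emptyset\rhd\top(x)$, is meet-prime [6, Thm. 7.5]. Indeed, the two-element matrix of Fact 1 is a reduced model of it in which every formula other than a variable is constant.
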